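\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Higher regularity for the fractional thin obstacle problem]{A short proof of higher regularity for the fractional thin obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
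We give a short proof of the theorem of Koch, R\"uland and Shi that the regular free boundary in the fractional thin obstacle problem is smooth or analytic whenever the data are. The slope of the free boundary is the boundary value of a quotient of two solutions to a linear equation. An energy argument shows that this boundary value depends holomorphically on the coefficients, measured only in $L^\infty$. The slope then solves a contractive fixed point equation in a space of continuous functions, and the implicit function theorem applies. No hodograph transform and no Schauder estimate is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $s\in(0,1)$ and $n\geq 2$. We write $x=(x',x_{n+1})=(x'',x_n,x_{n+1})$ for points of $\R^{n+1}$, and set $B_r^+:=\{|x|<r,\ x_{n+1}\geq 0\}$ and $B_r':=B_r^+\cap\{x_{n+1}=0\}$. The subject of this article is the \emph{fractional thin obstacle problem}
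\begin{equation}\label{eq:main}
\begin{aligned}
\nabla\cdot x_{n+1}^{1-2s}\nabla w&=x_{n+1}^{1-2s}f&&\text{in }B_1^+\cap\{x_{n+1}>0\},\\
w\geq 0,\qquad \lim_{x_{n+1}\to0_+}x_{n+1}^{1-2s}\p_{n+1}w&\leq 0&&\text{on }B_1',\\
\lim_{x_{n+1}\to0_+}x_{n+1}^{1-2s}\p_{n+1}w&=0&&\text{on }B_1'\cap\{w>0\}.
\end{aligned}
\end{equation}
It arises from minimizing $\int(\frac12|\nabla w|^2+fw)\,x_{n+1}^{1-2s}dx$ under the constraint $w\geq0$ on $B_1'$. A nonzero obstacle can be absorbed into $f$. The \emph{contact set} is $\Lambda_w:=B_1'\cap\{w=0\}$, and its boundary in $B_1'$ is the \emph{free boundary} $\Gamma_w$.

Caffarelli, Salsa and Silvestre \cite{CSS} proved that $w$ vanishes at each free boundary point either to order $1+s$ or to order at least $2$. The points of the first kind form the \emph{regular free boundary} $\Gamma_{1+s}(w)$, which is locally a $C^{1,\alpha}$ graph. Their results, recalled in Section \ref{sec:blowup}, are the starting point of our argument, as they are of \cite{KRS}.

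\subsection{Main result}
We give a new proof of the following theorem of Koch, R\"uland and Shi \cite[Theorem 1]{KRS}.

\begin{thm}\label{thm:main}
Let $w$ solve \eqref{eq:main}, with $\p_iw\in C^{0,s}_{loc}(B_1^+)$ for $i\leq n$ and $x_{n+1}^{1-2s}\p_{n+1}w\in C^{0,1-s}_{loc}(B_1^+)$. If $f$ is smooth in $B_1^+$, then $\Gamma_{1+s}(w)$ is locally a smooth graph. If $f$ is real analytic in $B_1^+$, then $\Gamma_{1+s}(w)$ is locally a real analytic graph.
\end{thm}

Apart from \cite{CSS}, the proof uses only the implicit function theorem and basic facts on Hilbert spaces and on weighted elliptic equations. No result of \cite{KRS} is used.

\subsection{Strategy of the proof}
There are three steps. They are the same for all $s$, and the same in the smooth and the analytic case.

\smallskip
\emph{The slope as a quotient.} Let $\Gamma_w$ be the graph $x_n=g(x'')$. The tangential derivatives of $w$ solve a linear equation and vanish on $\Lambda_w$, and $-\p_ig$ is the boundary value of $\p_iw/\p_nw$. After flattening $\Gamma_w$, these derivatives solve a divergence form equation in a fixed slit domain. Its coefficient matrix is an algebraic function of $\nabla''g$ and is uniformly close to the identity.

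\smallskip
\emph{Holomorphic dependence.} We prove a boundary Harnack principle which only requires the coefficient matrix to be $L^\infty$-close to the identity (Proposition \ref{prop:BH}). The proof is a dyadic iteration of an energy estimate. It makes no use of the maximum principle, so it applies to \emph{complex} coefficients. The boundary value of the quotient is obtained as a uniform limit of holomorphic functions of the coefficients, and hence is holomorphic itself (Proposition \ref{prop:hol}). The numerator and the denominator need not behave like a fixed power of the distance to the edge. We never need their asymptotics separately, and this is the main saving.

\smallskip
\emph{Contraction.} The first two steps give a fixed point equation for $\nabla''g$ in the supremum norm. Near a regular point $\p_iw$ is much smaller than $\p_nw$, so the right hand side of this equation is small. Since it is holomorphic, Cauchy's estimate makes it a contraction. We then introduce a localized translation by a parameter $t\in\R^{n-1}$. The fixed point depends smoothly or analytically on $t$, and its value at the origin determines $\nabla''g(t)$.

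\subsection{Context and literature}

\subsubsection{The obstacle problem for the fractional Laplacian}
Let $u$ solve
\begin{equation}\label{eq:nonlocal}
\min\{(-\Delta)^su,\ u-\phi\}=0\quad\text{in }\R^n,
\end{equation}
with $u$ and $\phi$ decaying at infinity, and let $\tilde u$ be its extension in the sense of \cite{CS}. Then $w=\tilde u-\phi(x')$ solves \eqref{eq:main} with $f=-\Delta'\phi$, and it has the regularity required in Theorem \ref{thm:main} by \cite{CSS}. We therefore also recover \cite[Theorem 2]{KRS}.

\begin{thm}
If the obstacle $\phi$ in \eqref{eq:nonlocal} is smooth, respectively real analytic, then so is the regular part of $\p\{u=\phi\}$.
\end{thm}

\subsubsection{Regular points and blow-ups}\label{sec:blowup}
For $p\in\Gamma_w$ put
\[
d_p(r):=\Big(r^{-(n+1-2s)}\int_{\p B_r(p)\cap\{x_{n+1}>0\}}w^2\,x_{n+1}^{1-2s}\Big)^{1/2}.
\]
The point $p$ is \emph{regular} if the truncated Almgren frequency of $w$ at $p$ corresponds to the homogeneity $1+s$. By the frequency gap \cite[Lemma 6.1]{CSS} this is equivalent to
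\begin{equation}\label{eq:regular}
d_p(r)=r^{1+s+o(1)}\quad\text{as }r\to0.
\end{equation}
The normal derivative of the blow-up profile is a multiple of
\[
U(x)=U(x_n,x_{n+1}):=c_0\Big(\sqrt{x_n^2+x_{n+1}^2}+x_n\Big)^s,
\]
where the constant $c_0>0$ will be fixed in Section \ref{sec:not}. We use the following facts, see in particular \cite[Proposition 6.3 and Theorem 7.7]{CSS}.

\begin{thmA}[Caffarelli, Salsa, Silvestre]
Let $w$ be as in Theorem \ref{thm:main}, with $f$ smooth, and let $p\in\Gamma_{1+s}(w)$.
\begin{itemize}
\item[(i)] All free boundary points near $p$ are regular. After a rotation of the $x'$ variables, $\Lambda_w$ coincides near $p$ with $\{x_n\leq g(x''),\ x_{n+1}=0\}$ for some $g\in C^{1,\alpha}$.
\item[(ii)] There are radii $r_j\to0$, a constant $c>0$ and a unit vector $\nu\in\R^n$ such that the functions $w_j(x):=w(p+r_jx)/d_p(r_j)$ satisfy
\[
\nabla'w_j\to c\,U(x'\cdot\nu,x_{n+1})\,\nu\quad\text{uniformly in }B_{1/2}^+.
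\]
\end{itemize}
\end{thmA}

The gradient $\nabla'w$ vanishes on $\Lambda_w$, since $w(\cdot,0)$ is minimal there. So the limit in (ii) vanishes on the half-space tangent to $\Lambda_w$ at $p$, and $\nu$ is the outer normal of $\Lambda_w$ at $p$.

\begin{rmk}
In \cite{CSS} the local problem is posed with a homogeneous equation and an obstacle. Problem \eqref{eq:main} reduces to this as follows. In a smaller half-ball, solve $\nabla\cdot x_{n+1}^{1-2s}\nabla\psi=x_{n+1}^{1-2s}f$ with vanishing conormal derivative on the flat boundary. By difference quotients and the local boundedness estimate of \cite{FKS}, all tangential derivatives of $\psi$ are locally bounded. Hence $\phi:=-\psi(\cdot,0)$ is smooth, and $w-\psi$ solves the homogeneous problem with obstacle $\phi$. Integrating
\[
\p_{n+1}(x_{n+1}^{1-2s}\p_{n+1}\psi)=x_{n+1}^{1-2s}(f-\Delta'\psi)
\]
and its tangential derivatives shows that $\psi+\phi$ and $\nabla'(\psi+\phi)$ are $O(x_{n+1}^2)$. As $1+s<2$, replacing $w$ by $w-\psi-\phi$ affects neither \eqref{eq:regular} nor the blow-ups.
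\end{rmk}

\subsubsection{Literature}
The hodograph--Legendre transform of Kinderlehrer and Nirenberg \cite{KN} was adapted to the case $s=1/2$, $f=0$ by Koch, Petrosyan and Shi \cite{KPS}, and to the general case in \cite{KRS}. It leads to a fully nonlinear equation of Baouendi--Grushin type, which \cite{KRS} treats by means of asymptotic expansions, adapted H\"older spaces and a Schauder theory in these spaces. We know of no other proof of analyticity for general $s$.

Smoothness has several proofs. De Silva and Savin \cite{DS} (for $s=1/2$), Jhaveri and Neumayer \cite{JN}, and Abatangelo and Ros-Oton \cite{AR} prove boundary Harnack estimates of every order. Barrios, Ros-Oton and Weidner \cite{BRW} iterate a H\"older estimate for a weighted equation satisfied by $\p_iw/\p_nw$. The last two works cover a large class of nonlocal operators, which we do not consider. Closest in aim to the present article is the work of Zhang \cite{Z1}, who proves analyticity for the classical obstacle problem without a hodograph transform. He combines a degenerate Schauder estimate for the quotient (see also \cite{TTV}) with majorant series. In \cite{Z2} he obtains $C^{2,\alpha}$ regularity for the Signorini problem from a Schauder estimate of this kind.

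Several of our ingredients are borrowed. Reading off $\nabla''g$ from the quotient $\p_iw/\p_nw$ is classical, see \cite{ACS,CSS} for thin obstacles. The localized translation is Angenent's parameter trick \cite{An}, which also concludes the proof in \cite{KRS}. For real equations in Lipschitz domains, boundary Harnack inequalities with right hand side are due to Allen and Shahgholian \cite{AS} and to Ros-Oton and Torres-Latorre \cite{RT}. Our iteration combines harmonic replacement with an invariant cone argument, as used by Ruelle \cite{Ru} and Rugh \cite{Rugh} to obtain analytic dependence for products of linear operators. What appears to be new is the holomorphic dependence of the boundary quotient on merely bounded coefficients, and its use in place of all higher order estimates.

\subsection{Organization of the article}
Section \ref{sec:pre} fixes the normalization and the notation. Section \ref{sec:BH} contains the linear theory. In Section \ref{sec:fix} we derive the fixed point equation, and in Section \ref{sec:IFT} we prove Theorem \ref{thm:main}. A standard eigenfunction expansion is recalled in the appendix.

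\section{Preliminaries}\label{sec:pre}

\subsection{Set-up}
Theorem \ref{thm:main} is local. We move a given regular point to the origin and rotate so that $\nu=e_n$. We then replace $w$ by $8^{1+s}c^{-1}w_j(\cdot/8)$, with $w_j$ and $c$ from Theorem A. The inhomogeneity becomes a constant multiple of $r_j^2f(r_j\cdot/8)/d_0(r_j)$, and $r_j^2/d_0(r_j)\to0$ by \eqref{eq:regular}. Thus, given $\delta\in(0,1/2)$, we can take $j$ so large that the following holds.
\begin{itemize}
\item[(A1)] The function $w$ solves \eqref{eq:main} in $B_4^+$, all its free boundary points are regular, and $\Lambda_w=B_4'\cap\{x_n\leq g(x'')\}$ with $g\in C^1(\{|x''|\leq4\})$.
\item[(A2)] With $L^\infty$ norms taken over $B_4^+$,
\[
\|\nabla'w-Ue_n\|_{L^\infty}+\|g\|_{C^1}+\|\nabla'f\|_{L^\infty}+\|(\nabla')^2f\|_{L^\infty}\leq\delta .
\]
\end{itemize}
It remains to show that $g$ is smooth or analytic near $0$ if $\delta=\delta(n,s)$ is small enough.

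\subsection{Notation}\label{sec:not}
\begin{itemize}
\item $\nabla'$ and $\nabla''$ are the gradients in $x'$ and $x''$. Vectors in $\R^{n-1}$ or $\R^n$ are regarded as vectors in $\R^{n+1}$ by appending zeros. Matrices carry the operator norm. Constants $C$ depend only on $n$ and $s$.
\item The \emph{flat slit} is $\Lambda_0:=\{x_n\leq0,\ x_{n+1}=0\}$, and its \emph{edge} is $P:=\{x_n=x_{n+1}=0\}\simeq\R^{n-1}$. We put $K:=P\cap\{|x|\leq1\}$.
\item $d\mu:=x_{n+1}^{1-2s}dx$, and $L^2_\mu$, $H^1_\mu$ are the corresponding spaces of complex-valued functions.
\item For a half-ball $B^+$ centered on $P$, let $\X(B^+)$ be the closure in $H^1_\mu(B^+)$ of the Lipschitz functions which vanish near $\Lambda_0$. Let $\X_0(B^+)$ be the closure of those which also vanish near the curved part of $\p B^+$. By even reflection and mollification, these spaces contain all $H^1_\mu$ functions with the same vanishing properties.
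\item $\|v\|_{B^+}:=\|\nabla v\|_{L^2_\mu(B^+)}$. By Lemma \ref{lem:flat} below this is an equivalent norm on $\X(B^+)$. For $B^+=B_1^+$ we simply write $\X$, $\X_0$, $\|v\|$ and $(u,v):=\int_{B_1^+}\nabla u\cdot\nabla\bar v\,d\mu$.
\item Let $A$ be a bounded measurable complex matrix field and $F$ a bounded measurable function. We say that $\cL_Av=F$ in $B^+$ if $v\in\X(B^+)$ and
\[
\int_{B^+}(A\nabla v\cdot\nabla\eta+F\eta)\,d\mu=0\quad\text{for all }\eta\in\X_0(B^+).
\]
For vector-valued $v$ and $F$ this is meant componentwise.
\end{itemize}
The function $U$ is $s$-homogeneous and of class $C^{0,s}$, and it vanishes exactly on $\Lambda_0$. A direct computation shows that it has locally finite energy, that $\nabla\cdot x_{n+1}^{1-2s}\nabla U=0$, and that its conormal derivative vanishes on $\{x_{n+1}=0\}\setminus\Lambda_0$. Approximating $U$ by $(U-\tau)_+$, we see that $U\in\X(B^+)$ and $\cL_IU=0$ in every $B^+$. We choose $c_0$ so that $\|U\|=1$.

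\section{A Boundary Harnack Principle for Complex Coefficients}\label{sec:BH}

This section is purely linear. We first construct the boundary value of a quotient of two solutions at one point of the edge. We then show that it depends holomorphically on the equation.

\subsection{The quotient at one point}
Define the rescaling operator
\[
Sv(x):=2^sv(x/2).
\]
It maps $\X$ to itself, with $\|Sv\|\leq2^{n/2}\|v\|$ and $SU=U$. All we need to know about the flat problem is that $U$ is its only mode of lowest homogeneity. The proof is in the appendix.

\begin{lem}[Spectral gap]\label{lem:flat}
We have $\|v\|_{L^2_\mu(B_1^+)}\leq C\|v\|$ for all $v\in\X$. Moreover, there are an orthogonal decomposition $\X=\C U\oplus\X_1\oplus\X_0$ and a number $q=q(n,s)\in[2^{s-2},1)$ such that $S\X_1\subset\X_1$ and $\|Sv\|\leq q\|v\|$ for $v\in\X_1$.
\end{lem}

\begin{prop}[Boundary Harnack]\label{prop:BH}
There are $\epsilon,\sigma\in(0,1)$ and $\gamma>0$, depending only on $n$ and $s$, with the following property. Let $\cL_Au=F_u$ and $\cL_Av=F_v$ in $B_1^+$, where
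\[
\|A-I\|_{L^\infty}\leq\epsilon,\qquad\|u-U\|\leq\tfrac14,\qquad\|F_u\|_{L^\infty}\leq\tfrac\epsilon2,
\]
and put $N:=\|v\|+\|F_v\|_{L^\infty}$. Then the quotients
\[
h_k:=\frac{(S^kv,U)}{(S^ku,U)},\qquad k\geq0,
\]
have nonzero denominators and converge to a number $h\in\C$. We have $|h|\leq CN$, $|h-h_k|\leq C\sigma^kN$ and
\begin{equation}\label{eq:decay}
\int_{B_r^+}|v-hu|^2\,d\mu\leq CN^2r^{2s+2\gamma}\mu(B_r^+)\quad\text{for }0<r\leq1.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: One dyadic step.} For a solution of $\cL_Az=F$ in $B_1^+$, define its \emph{coefficient} and its \emph{excess} by
\[
c(z):=(z,U),\qquad\ex(z):=\|z-c(z)U\|+\epsilon^{-1}\|F\|_{L^\infty}.
\]
For fixed $A$, the excess is a seminorm on solutions, and $\|z\|\leq|c(z)|+\ex(z)$. The function $Sz$ is a solution with matrix $A(\cdot/2)$ and right hand side $2^{s-2}F(\cdot/2)$, and the new matrix is still $\epsilon$-close to $I$. We claim that, with $\theta:=C_0\epsilon$ and $C_0=C_0(n,s)\geq1$,
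\begin{equation}\label{eq:step}
\begin{aligned}
|c(Sz)-c(z)|&\leq\theta\big(|c(z)|+\ex(z)\big),\\
\ex(Sz)&\leq q\ex(z)+\theta\big(|c(z)|+\ex(z)\big).
\end{aligned}
\end{equation}
Write $z=c(z)U+z^1+z^0$ with $z^1\in\X_1$ and $z^0\in\X_0$. Testing the equation with $\overline{z^0}$ gives
\[
\|z^0\|^2=(z,z^0)=\int_{B_1^+}\big((I-A)\nabla z\cdot\nabla\overline{z^0}-F\overline{z^0}\big)\,d\mu .
\]
Therefore
\[
\|z^0\|\leq\epsilon\|z\|+C\|F\|_{L^\infty}\leq C\epsilon\big(|c(z)|+\ex(z)\big).
\]
Now $Sz=c(z)U+Sz^1+Sz^0$. Here $Sz^1\perp U$, $\|Sz^1\|\leq q\|z-c(z)U\|$ and $\|Sz^0\|\leq2^{n/2}\|z^0\|$. Since $2^{s-2}\leq q$, this proves \eqref{eq:step}. We fix $\epsilon$ so small that $q+4\theta<1$.

\smallskip
\emph{Step 2: The denominator.} Let $u_k:=S^ku$. By assumption, $\ex(u_0)\leq\frac34\leq|c(u_0)|$. If $\ex(u_k)\leq|c(u_k)|$, then \eqref{eq:step} yields
\[
|c(u_{k+1})|\geq(1-2\theta)|c(u_k)|\geq(q+2\theta)|c(u_k)|\geq\ex(u_{k+1}).
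\]
By induction, for all $k$,
\begin{equation}\label{eq:cone}
\ex(u_k)\leq|c(u_k)|,\qquad|c(u_{k+1})|\geq(1-2\theta)|c(u_k)|>0.
\end{equation}

\smallskip
\emph{Step 3: The quotient.} Let $z_k:=S^k(v-h_ku)$. Then $c(z_k)=0$ and
\[
z_{k+1}=Sz_k-(h_{k+1}-h_k)u_{k+1}.
\]
Applying $c$ to this identity and using \eqref{eq:step}, we find
\[
|h_{k+1}-h_k|\,|c(u_{k+1})|=|c(Sz_k)|\leq\theta\ex(z_k).
\]
Applying $\ex$ to it and using \eqref{eq:step} and \eqref{eq:cone}, we then find
\[
\ex(z_{k+1})\leq(q+\theta)\ex(z_k)+|h_{k+1}-h_k|\,|c(u_{k+1})|\leq(q+2\theta)\ex(z_k).
\]
Put $\beta_k:=\ex(z_k)/|c(u_k)|$ and $\sigma:=(q+2\theta)/(1-2\theta)<1$. The last two displays and \eqref{eq:cone} give $|h_{k+1}-h_k|\leq\beta_k$ and $\beta_{k+1}\leq\sigma\beta_k$. Hence $h_k$ converges to some $h$, and $|h-h_k|\leq\beta_k/(1-\sigma)$. Since $|h_0|\leq\frac43\|v\|$ and $\ex(z_0)\leq\ex(v)+|c(v)|\leq CN$, the bounds on $h$ and $h-h_k$ follow.

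Finally, $\|u_k\|\leq2|c(u_k)|$ by \eqref{eq:cone}, so that
\[
\|S^k(v-hu)\|\leq\|z_k\|+|h-h_k|\,\|u_k\|\leq C\ex(z_k)\leq CN(q+2\theta)^k.
\]
Define $\gamma>0$ by $2^{-\gamma}=q+2\theta$. The Poincar\'e inequality of Lemma \ref{lem:flat} now gives \eqref{eq:decay} for $r=2^{-k}$, and hence for all $r\leq1$.
\end{proof}

\subsection{Holomorphic dependence}
For $\rho>0$ consider the following open subset of a complex Banach space:
\[
\cO:=\big\{(A,F)\in L^\infty\big(B_2^+;\C^{(n+1)\times(n+1)}\times\C^n\big):\ \|A-I\|_{L^\infty}<\rho,\ \|F\|_{L^\infty}<\rho\big\}.
\]

\begin{prop}\label{prop:hol}
There is $\rho=\rho(n,s)>0$ such that the following holds. Let $W\in\X(B_2^+)^n$ be real-valued, with $\delta_0:=\|W-Ue_n\|_{B_2^+}\leq\rho$. For each $(A,F)\in\cO$ there is a unique $V\in W+\X_0(B_2^+)^n$ with $\cL_AV=F$ in $B_2^+$. Moreover, there is a holomorphic map
\[
\cQ:\cO\to C(K;\C^{n-1}),
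\]
which takes real data to real functions, such that
\begin{equation}\label{eq:Qsmall}
\|\cQ(A,F)\|_{C(K)}\leq C\big(\delta_0+\|F\|_{L^\infty}\big)
\end{equation}
and, for $x_0\in K$, $i\leq n-1$ and $0<r\leq1$,
\begin{equation}\label{eq:Qdecay}
\int_{B_r^+(x_0)}\big|V_i-\cQ_i(A,F)(x_0)\,V_n\big|^2d\mu\leq Cr^{2s+2\gamma}\mu(B_r^+).
\end{equation}
\end{prop}

\begin{proof}
For $\rho\leq1/2$, the Lax--Milgram lemma shows that the operator from $\X_0(B_2^+)$ to its dual defined by $A$ is invertible. It depends linearly and boundedly on $A$. So $V$ exists, is unique, and is a holomorphic function of $(A,F)$ with values in $\X(B_2^+)^n$. Testing with $\overline{V-W}$ and using $\cL_IU=0$, we obtain
\[
\|V_i\|_{B_2^+}\leq C\big(\delta_0+\|F\|_{L^\infty}\big)\quad(i\leq n-1),\qquad\|V_n-U\|_{B_2^+}\leq C\rho .
\]
We choose $\rho\leq\epsilon/2$ so small that the last quantity is at most $1/4$. Both $U$ and $\mu$ are invariant under translations along $P$. Hence, for each $x_0\in K$, Proposition \ref{prop:BH} applies to $u=V_n(x_0+\cdot)$ and $v=V_i(x_0+\cdot)$. Let $\cQ_i(A,F)(x_0)$ be the resulting number $h$. Then \eqref{eq:Qsmall} and \eqref{eq:Qdecay} hold, and $h$ is real for real data.

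For fixed $k$, the numerator and the denominator of $h_k$ are continuous in $x_0$, because translations along $P$ act continuously on $L^2_\mu$. As elements of $C(K)$ they depend linearly and boundedly on $V$, and the denominator has no zero. Thus $h_k$ is a holomorphic map from $\cO$ to the Banach algebra $C(K)$. Since $|h-h_k|\leq C\sigma^k$ uniformly on $\cO\times K$, so is the limit.
\end{proof}

\section{A Fixed Point Equation for the Slope}\label{sec:fix}

We return to a solution $w$ satisfying (A1) and (A2), with $\delta$ small. We flatten the free boundary, introduce the translation parameter, and identify $\cQ$ with the slope.

\subsection{Flattening}
Let $\Phi_0(x):=x+g(x'')e_n$ and
\[
W:=(\nabla'w)\circ\Phi_0,\qquad A_0:=D\Phi_0^{-1}D\Phi_0^{-T},\qquad F_0:=(\nabla'f)\circ\Phi_0 .
\]
By (A2), $\|A_0-I\|_{L^\infty}+\|F_0\|_{L^\infty}\leq C\delta$.

\begin{lem}\label{lem:W}
We have $\cL_{A_0}W=F_0$ in $B_2^+$, and $\|W-Ue_n\|_{B_2^+}\leq C\delta^s$.
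\end{lem}

\begin{proof}
Away from $\Lambda_w$, the function $w$ is a weak solution of a linear equation with the natural boundary condition. Difference quotients in $x'$ show that $\nabla'w$ is locally in $H^1_\mu$ there and solves the differentiated equation. The map $\Phi_0$ preserves $x_{n+1}$ and has determinant one. So each component $v=W_j$ satisfies the weak form of $\cL_{A_0}v=(F_0)_j$ for test functions compactly supported in $B_3^+\setminus\Lambda_0$.

The function $v$ is continuous and vanishes on $\Lambda_0$. Hence $v_\tau:=\sgn(v)(|v|-\tau)_+$ vanishes near $\Lambda_0$ for $\tau>0$. Testing with $\eta^2v_\tau$, where $\eta$ is a cut-off function for $B_3^+$, bounds $\int\eta^2|\nabla v_\tau|^2d\mu$ independently of $\tau$. Letting $\tau\to0$ we obtain $v\in\X(B_R^+)$ for $R<3$, and the equation holds there by density.

Put $z:=W_j-\delta_{jn}U$. By (A2) and the H\"older continuity of $U$, we have $|z|\leq C\delta^s$ in $B_3^+$. For $\eta\in\X_0(B_{5/2}^+)$,
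\[
\int A_0\nabla z\cdot\nabla\eta\,d\mu=\int\big(\delta_{jn}(I-A_0)\nabla U\cdot\nabla\eta-(F_0)_j\,\eta\big)\,d\mu .
\]
Caccioppoli's inequality gives $\|z\|_{B_2^+}\leq C\delta^s$.
\end{proof}

From now on $\cQ$ is the map of Proposition \ref{prop:hol} for this $W$. Thus $\delta_0\leq C\delta^s$.

\subsection{A family of diffeomorphisms}
Fix smooth functions $\chi=\chi(x'')$ and $\zeta=\zeta(x_n,x_{n+1})$, compactly supported in the open unit balls of $\R^{n-1}$ and $\R^2$ and equal to $1$ near the origin. For small $t\in\R^{n-1}$ set
\[
b_t(x''):=g\big(x''+\chi(x'')t\big)-g(x''),\qquad\Phi_t:=\Phi_0+\zeta\,(\chi t+b_te_n).
\]
The map $\Phi_t$ slides the free boundary along itself: for $x_0\in K$,
\begin{equation}\label{eq:slide}
\Phi_t(x_0)=\big(x_0+\chi(x_0)t,\ g(x_0+\chi(x_0)t),\ 0\big)\in\Gamma_w .
\end{equation}
Our unknown will be $H_t:=\nabla''b_t$, an element of the Banach space $E:=C(K;\R^{n-1})$. Since $\nabla''g$ is uniformly continuous, $b_t\to0$ in $C^1$ and $H_t\to0$ in $E$ as $t\to0$.

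\begin{lem}\label{lem:diffeo}
For small $t$, the function $V^t:=(\nabla'w)\circ\Phi_t$ belongs to $W+\X_0(B_2^+)^n$. It solves $\cL_{A_t}V^t=F_t$ in $B_2^+$, where
\[
A_t:=\det(D\Phi_t)\,D\Phi_t^{-1}D\Phi_t^{-T},\qquad F_t:=\det(D\Phi_t)\,(\nabla'f)\circ\Phi_t .
\]
\end{lem}

\begin{proof}
The map $\Psi_t:=\Phi_0^{-1}\circ\Phi_t$ preserves $x_{n+1}$, equals the identity for $|x|\geq\sqrt2$, and tends to the identity in $C^1$ as $t\to0$. Extended by the identity, it is therefore a $C^1$ diffeomorphism of the upper half-space which preserves $B_2^+$. By \eqref{eq:slide} it acts on $P$ as $x''\mapsto x''+\chi(x'')t$. So it maps $P$ onto $P$, and hence $\Lambda_0$ onto $\Lambda_0$. Composition with $\Psi_t$ thus preserves $\X(B_2^+)$ and $\X_0(B_2^+)$. The function $V^t=W\circ\Psi_t$ agrees with $W$ near the curved boundary, and its equation follows from Lemma \ref{lem:W} by a change of variables.
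\end{proof}

We now express $A_t$ and $F_t$ through $t$ and $H_t$, by formulas which make sense for every small $H\in E$, whether or not it is a gradient. Extend $H$ by zero outside $K$ and let
\[
\cJ H(x''):=\int_{-\infty}^{x_1}H_1(\tau,x_2,\dots,x_{n-1})\,d\tau .
\]
Then $\cJ:E\to L^\infty(\R^{n-1})$ is bounded and linear, and $\cJ H_t=b_t$. Define
\begin{align*}
\xi(t,H)&:=\zeta\,\big(\chi t+(\cJ H)e_n\big),\\
M(t,H)&:=D\Phi_0+t\otimes\nabla(\zeta\chi)+e_n\otimes\big(\zeta H+(\cJ H)\nabla\zeta\big),\\
A(t,H)&:=\det(M)\,M^{-1}M^{-T},\\
F(t,H)&:=\det(M)\,(\nabla'f)\circ(\Phi_0+\xi).
\end{align*}
For $H=H_t$ we have $\Phi_0+\xi=\Phi_t$ and $M=D\Phi_t$. Hence
\begin{equation}\label{eq:consistent}
A(t,H_t)=A_t,\qquad F(t,H_t)=F_t .
\end{equation}

\begin{lem}\label{lem:coeff}
The map $(t,H)\mapsto(A(t,H),F(t,H))$ sends a neighborhood of $(0,0)$ in $\R^{n-1}\times E$ into $\cO$. It is smooth if $f$ is smooth, and real analytic if $f$ is real analytic. Moreover,
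\[
\|D_HA(0,0)\|\leq C,\qquad\|D_HF(0,0)\|\leq C\delta .
\]
\end{lem}

\begin{proof}
The maps $\xi$ and $M$ are affine and continuous with values in $L^\infty(B_2^+)$. Determinant and inverse are analytic operations on bounded matrix fields near $I$. It remains to consider $\xi\mapsto(\nabla'f)\circ(\Phi_0+\xi)$ on the unit ball of $L^\infty(B_2^+;\R^n)$. Only the values of $f$ on $\overline{B_{7/2}^+}$ are involved. If $f$ is smooth, this map is smooth by Taylor's formula, since each derivative of $f$ is bounded there. If $f$ is analytic, then $|\p^\alpha\nabla'f|\leq L^{|\alpha|+1}\alpha!$ there for some $L$, and the Taylor series in $\xi$ converges to the map in $L^\infty$ for small $\xi$.

The value at $(0,0)$ is $(A_0,F_0)$, which lies in $\cO$ for small $\delta$. The bounds on the derivatives follow from the product rule and (A2).
\end{proof}

\subsection{The equation}
For $(t,H)$ near $(0,0)$ define the following elements of $E$:
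\begin{align*}
\cT(t,H)&:=\cQ\big(A(t,H),F(t,H)\big),\\
\cG(t,H)&:=H+\nabla''g+\cT(t,H)+\big(t\cdot\cT(t,H)\big)\nabla''\chi .
\end{align*}
Here $\nabla''g$ and $\nabla''\chi$ are fixed elements of $E$.

\begin{prop}\label{prop:fix}
For all small $t$ we have $\cG(t,H_t)=0$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:diffeo} and \eqref{eq:consistent}, $V^t$ is the solution $V$ of Proposition \ref{prop:hol} for the data $(A(t,H_t),F(t,H_t))$. Fix $x_0\in K$ and $i\leq n-1$, and put
\[
p:=\Phi_t(x_0)\in\Gamma_{1+s}(w),\qquad\ell:=e_i-\cT_i(t,H_t)(x_0)\,e_n .
\]
Since $\Phi_t$ is bi-Lipschitz and preserves $x_{n+1}$, estimate \eqref{eq:Qdecay} gives, for small $r$,
\[
\int_{B_r^+(p)}|\p_\ell w|^2\,d\mu\leq Cr^{2s+2\gamma}\mu(B_r^+).
\]
Let $w_j$ be the blow-up sequence at $p$ from Theorem A. By \eqref{eq:regular},
\[
\|\p_\ell w_j\|_{L^2_\mu(B_{1/2}^+)}\leq C\,\frac{r_j^{1+s+\gamma}}{d_p(r_j)}\to0 .
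\]
On the other hand, $\p_\ell w_j$ converges to $c\,(\ell\cdot\nu)\,U(x'\cdot\nu,x_{n+1})$. Hence $\ell\cdot\nu=0$. The normal $\nu$ at $p$ is parallel to $(-\nabla''g(p''),1)$, so \eqref{eq:slide} shows that
\[
\cT(t,H_t)=-\nabla''g(\cdot+\chi t)\quad\text{on }K .
\]
By the chain rule,
\[
H_t+\nabla''g=\nabla''g(\cdot+\chi t)+\big(t\cdot\nabla''g(\cdot+\chi t)\big)\nabla''\chi .
\]
These two identities give $\cG(t,H_t)=0$.
\end{proof}

\section{Application of the Implicit Function Theorem}\label{sec:IFT}

We use the theorem in the following form, see \cite[\S15]{Dei}. Let $\cG$ be a smooth (real analytic) map from a neighborhood of $(0,0)$ in $\R^{n-1}\times E$ to $E$. Suppose that $\cG(0,0)=0$ and that $D_H\cG(0,0)$ is invertible. Then the zeros of $\cG$ near $(0,0)$ form the graph of a smooth (real analytic) map $t\mapsto H(t)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:hol} and Lemma \ref{lem:coeff}, the map $\cG$ is smooth if $f$ is smooth and real analytic if $f$ is real analytic. By Proposition \ref{prop:fix}, $\cG(0,0)=0$. Moreover,
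\[
D_H\cG(0,0)=\mathrm{Id}+D_H\cT(0,0).
\]
Let $\dot H\in E$ with $\|\dot H\|_E\leq1$, and put $\dot A:=D_HA(0,0)\dot H$ and $\dot F:=D_HF(0,0)\dot H$. By Lemma \ref{lem:coeff}, $\|\dot A\|_{L^\infty}\leq C$ and $\|\dot F\|_{L^\infty}\leq C\delta$. So there is $\tau_0=\tau_0(n,s)\in(0,1)$ such that, for all small $\delta$, the complex disc
\[
\big\{(A_0+\tau\dot A,\ F_0+\tau\dot F):\ \tau\in\C,\ |\tau|\leq\tau_0\big\}
\]
lies in $\cO$. On this disc $\|\cQ\|_{C(K)}\leq C\delta^s$, by \eqref{eq:Qsmall} and Lemma \ref{lem:W}. Cauchy's estimate gives
\[
\|D_H\cT(0,0)\dot H\|_E=\Big\|\frac{d}{d\tau}\Big|_{\tau=0}\cQ(A_0+\tau\dot A,F_0+\tau\dot F)\Big\|_{C(K)}\leq\frac{C\delta^s}{\tau_0}.
\]
We fix $\delta$ so small that the right hand side is at most $1/2$. Then $D_H\cG(0,0)$ is invertible, and the implicit function theorem provides the map $t\mapsto H(t)$.

Since $\cG(t,H_t)=0$ and $H_t\to0$ in $E$ as $t\to0$, we have $H_t=H(t)$ for small $t$. Evaluation at the origin is a bounded linear map on $E$, and $\chi=1$ near the origin. Therefore
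\[
t\mapsto\nabla''g(t)=\nabla''g(0)+H(t)(0)
\]
is smooth, respectively real analytic, near $t=0$. Hence so is $g$.
\end{proof}

\begin{rmk}
Once (A1), (A2) and the blow-ups of Theorem A are available, the argument uses only the $C^1$ regularity of $g$ and the derivatives of $f$ in the directions $x'$.
\end{rmk}

\appendix
\section{Eigenfunctions in the Flat Slit Domain}

We prove Lemma \ref{lem:flat} by separation of variables. The full spectrum is computed in \cite{KRS}, but we only need that the first eigenvalue is simple.

\begin{proof}[Proof of Lemma \ref{lem:flat}]
Let $\Sigma:=\p B_1\cap\{x_{n+1}>0\}$, and let $d\omega$ be $x_{n+1}^{1-2s}$ times surface measure. Let $\mathcal Y$ be the closure in $H^1(\Sigma,\omega)$ of the Lipschitz functions which vanish near $\Lambda_0$. The inverse weight $x_{n+1}^{2s-1}$ is integrable, so the Cauchy--Schwarz inequality along meridians gives
\[
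\int_{\Sigma\cap\{x_{n+1}<\tau\}}|Y|^2d\omega\leq C\tau^{2-2s}\|Y\|^2_{H^1(\Sigma,\omega)}\quad\text{for }0<\tau<\tfrac12 .
\]
Together with Rellich's theorem, this shows that $\mathcal Y$ embeds compactly into $L^2(\Sigma,\omega)$. The form $\int_\Sigma|\nabla_\Sigma Y|^2d\omega$ on $\mathcal Y$ therefore has a complete orthogonal system of real eigenfunctions $Y_m$, with eigenvalues $\lambda_0\leq\lambda_1\leq\dots$. Since $\Sigma$ is connected, $\lambda_0$ is simple and $Y_0$ has a sign.

As $U$ is an $s$-homogeneous solution, $U|_\Sigma$ is an eigenfunction with eigenvalue $s(n-s)$. It is positive, hence not orthogonal to $Y_0$, hence a multiple of $Y_0$. In particular $\lambda_0=s(n-s)>0$. Integrating the resulting Poincar\'e inequality over the half-spheres of radius $r<1$ gives $\|v\|_{L^2_\mu(B_1^+)}\leq C\|v\|$.

Define $\kappa_m>0$ by $\kappa_m(\kappa_m+n-2s)=\lambda_m$, so that $s=\kappa_0<\kappa_1\leq\kappa_2\leq\dots$. Put
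\[
U_m(x):=|x|^{\kappa_m}Y_m(x/|x|)\in\X .
\]
These functions are mutually orthogonal, and $U_0$ is a multiple of $U$. For Lipschitz $\eta$ vanishing near $\Lambda_0$, an integration by parts in the radial variable gives $(\eta,U_m)=\kappa_m\int_\Sigma\eta Y_m\,d\omega$. Thus $U_m\perp\X_0$.

The functions $U_m$ and $\X_0$ together span a dense subspace of $\X$. Indeed, for $\eta$ as above, $\eta-|x|\eta(x/|x|)$ is Lipschitz and vanishes on $\Sigma$ and on $\Lambda_0$, so it lies in $\X_0$. The function $|x|\eta(x/|x|)$ is a limit in $\X$ of linear combinations of the functions $|x|Y_m(x/|x|)$, and each of these differs from $U_m$ by an element of $\X_0$.

Let $\X_1$ be the closed span of $\{U_m:m\geq1\}$. Then $\X=\C U\oplus\X_1\oplus\X_0$. Since $SU_m=2^{s-\kappa_m}U_m$, the lemma holds with $q:=\max\{2^{s-\kappa_1},2^{s-2}\}$.
\end{proof}

\begin{thebibliography}{BROW25}

\bibitem[ARO20]{AR}
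N.~Abatangelo and X.~Ros-Oton.
Obstacle problems for integro-differential operators: higher regularity of free boundaries.
\emph{Adv. Math.} 360:106931, 2020.

\bibitem[AS19]{AS}
M.~Allen and H.~Shahgholian.
A new boundary Harnack principle (equations with right hand side).
\emph{Arch. Ration. Mech. Anal.} 234:1413--1444, 2019.

\bibitem[Ang90]{An}
S.~B. Angenent.
Nonlinear analytic semiflows.
\emph{Proc. Roy. Soc. Edinburgh Sect. A} 115:91--107, 1990.

\bibitem[ACS08]{ACS}
I.~Athanasopoulos, L.~A. Caffarelli and S.~Salsa.
The structure of the free boundary for lower dimensional obstacle problems.
\emph{Amer. J. Math.} 130:485--498, 2008.

\bibitem[BROW25]{BRW}
B.~Barrios, X.~Ros-Oton and M.~Weidner.
Higher regularity in nonlocal free boundary problems.
arXiv:2507.20581, 2025.

\bibitem[CSS08]{CSS}
L.~A. Caffarelli, S.~Salsa and L.~Silvestre.
Regularity estimates for the solution and the free boundary of the obstacle problem for the fractional Laplacian.
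\emph{Invent. Math.} 171:425--461, 2008.

\bibitem[CS07]{CS}
L.~A. Caffarelli and L.~Silvestre.
An extension problem related to the fractional Laplacian.
\emph{Comm. Partial Differential Equations} 32:1245--1260, 2007.

\bibitem[Dei85]{Dei}
K.~Deimling.
\emph{Nonlinear Functional Analysis}.
Springer, 1985.

\bibitem[DSS16]{DS}
D.~De~Silva and O.~Savin.
Boundary Harnack estimates in slit domains and applications to thin free boundary problems.
\emph{Rev. Mat. Iberoam.} 32:891--912, 2016.

\bibitem[FKS82]{FKS}
E.~B. Fabes, C.~E. Kenig and R.~P. Serapioni.
The local regularity of solutions of degenerate elliptic equations.
\emph{Comm. Partial Differential Equations} 7:77--116, 1982.

\bibitem[JN17]{JN}
Y.~Jhaveri and R.~Neumayer.
Higher regularity of the free boundary in the obstacle problem for the fractional Laplacian.
\emph{Adv. Math.} 311:748--795, 2017.

\bibitem[KN77]{KN}
D.~Kinderlehrer and L.~Nirenberg.
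Regularity in free boundary problems.
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 4:373--391, 1977.

\bibitem[KPS15]{KPS}
H.~Koch, A.~Petrosyan and W.~Shi.
Higher regularity of the free boundary in the elliptic Signorini problem.
\emph{Nonlinear Anal.} 126:3--44, 2015.

\bibitem[KRS19]{KRS}
H.~Koch, A.~R\"uland and W.~Shi.
Higher regularity for the fractional thin obstacle problem.
\emph{New York J. Math.} 25:745--838, 2019. Theorem numbers refer to the arXiv version of May 2016.

\bibitem[ROTL21]{RT}
X.~Ros-Oton and C.~Torres-Latorre.
New boundary Harnack inequalities with right hand side.
\emph{J. Differential Equations} 288:204--249, 2021.

\bibitem[Rue79]{Ru}
D.~Ruelle.
Analyticity properties of the characteristic exponents of random matrix products.
\emph{Adv. Math.} 32:68--80, 1979.

\bibitem[Rug10]{Rugh}
H.~H. Rugh.
Cones and gauges in complex spaces: spectral gaps and complex Perron--Frobenius theory.
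\emph{Ann. of Math.} 171:1707--1752, 2010.

\bibitem[TTV23]{TTV}
S.~Terracini, G.~Tortone and S.~Vita.
Higher order boundary Harnack principle via degenerate equations.
arXiv:2301.00227, 2023.

\bibitem[Zha23a]{Z1}
C.~Zhang.
On higher order boundary Harnack and analyticity of free boundaries.
arXiv:2303.04182, 2023.

\bibitem[Zha23b]{Z2}
C.~Zhang.
The $C^{1,\alpha}$ boundary Harnack principle in a slit domain and its application to the Signorini problem.
arXiv:2307.12466, 2023.

\end{thebibliography}
\end{document}
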